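\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ba}{\mathbf a}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}

\title{On Non-topological Solutions of the ${\bf G}_2$ Chern-Simons System with Arbitrary Vortex Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the relativistic Chern-Simons system
\[
\Delta u_i+\sum_{j=1}^2K_{ij}e^{u_j}\Big(1-\sum_{k=1}^2K_{jk}e^{u_k}\Big)
=4\pi\sum_{j=1}^{N_i}\delta_{p_{ij}}\quad\mbox{in }\R^2,\quad i=1,2,
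\]
where $K$ is the Cartan matrix ${\bf G}_2$. Ao, Lin and Wei proved that it has non-topological solutions under conditions on the numbers and the centers of mass of the vortex points. We give a short, self-contained proof of their theorem, which needs no condition on the vortex points. We perturb a whole twelve-dimensional family of exact solutions of the Toda system. An energy identity shows that the reduced functional is coercive on this family, and the solution is found by minimizing it.
\end{abstract}

\section{Introduction}

\subsection{Background}

In Dunne's relativistic non-Abelian Chern-Simons model, a Higgs field in the adjoint representation of a compact group is coupled to a gauge field on $\R^{1,2}$. If the Higgs field is restricted to the simple root spaces, the self-dual equations become an elliptic system whose coefficients are given by the Cartan matrix $K$. A derivation can be found in \cite{D,Y}. For
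\[
K={\bf G}_2=\begin{pmatrix}2&-1\\-3&2\end{pmatrix}
\]
the system is
\begin{equation}\label{CS}
\left\{\begin{aligned}
\Delta u_1+2e^{u_1}-e^{u_2}&=4e^{2u_1}-2e^{2u_2}+e^{u_1+u_2}+4\pi\sum_{j=1}^{N_1}\delta_{p_j},\\
\Delta u_2+2e^{u_2}-3e^{u_1}&=4e^{2u_2}-6e^{2u_1}-3e^{u_1+u_2}+4\pi\sum_{j=1}^{N_2}\delta_{q_j}
\end{aligned}\right.
\end{equation}
in $\R^2$. The vortex points $p_j,q_j$ are prescribed and may be repeated. When $e^{u_1}$ and $e^{u_2}$ are small, the quadratic terms are of lower order, and \eqref{CS} is close to the integrable ${\bf G}_2$ Toda system.

\subsection{Previous Results}

A solution of \eqref{CS} is {\it topological} if $(e^{u_1},e^{u_2})\to(3,5)$ at infinity. It is {\it non-topological} if both $u_1$ and $u_2$ tend to $-\infty$. Yang \cite{Y} found topological solutions for all vortex configurations.

Non-topological solutions were first studied for the Abelian equation
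\begin{equation}\label{abel}
\Delta u+e^u(1-e^u)=4\pi\sum_{j=1}^N\delta_{p_j}\quad\mbox{in }\R^2 .
\end{equation}
Spruck and Yang \cite{SY} treated the radial case. Chae and Imanuvilov \cite{CI} obtained the following by perturbing the Liouville equation.

\medskip\noindent
{\bf Theorem A} {\it Equation \eqref{abel} has a non-topological solution for every choice of $p_1,\dots,p_N$.}

\medskip
Solutions of \eqref{abel} with prescribed flux were later found in \cite{CFL,CKL1}. For the ${\bf A}_2$ system, radial solutions are studied in \cite{HL,CKL2}, and Kuo, Lee and Lin \cite{KLL} construct non-radial solutions from non-degenerate solutions of \eqref{abel}. The work closest to ours is that of Ao, Lin and Wei, in \cite{ALW} for ${\bf A}_2$ and ${\bf B}_2$ and in \cite{ALW2} for ${\bf G}_2$. The main theorem of \cite{ALW2} reads as follows.

\medskip\noindent
{\bf Theorem B} {\it System \eqref{CS} has a non-topological solution in each of the cases

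{\rm(a)} $N_2\sum_jp_j=N_1\sum_jq_j$;

{\rm(b)} $N_2\sum_jp_j\ne N_1\sum_jq_j$, $N_1,N_2>1$ and $|N_1-N_2|\neq1$.}

\subsection{Main Results}

Our purpose is to give a simpler proof of Theorem B. Conditions (a) and (b) play no part in it, so we obtain the analogue of Theorem A.

\begin{theorem}\label{main}
Let $N_1,N_2\ge0$, and let $p_1,\dots,p_{N_1},q_1,\dots,q_{N_2}$ be arbitrary points of $\R^2$. Then \eqref{CS} has a non-topological solution. It satisfies
\[
u_i(x)=-2\alpha_i\ln|x|+O(1)\quad\mbox{as }|x|\to\infty,\quad i=1,2,
\]
for some $\alpha_1,\alpha_2>1$.
\end{theorem}

We distinguish two cases, the second of which is an elementary ODE problem:
\[
\mbox{{\bf Assumption (i)}: }N_1+N_2\ge1;\qquad
\mbox{{\bf Assumption (ii)}: }N_1=N_2=0.
\]

\begin{remark}
No result of \cite{ALW,ALW1,ALW2} is used. Besides basic elliptic theory and functional analysis, we need only the textbook structure of the Lie algebra ${\bf G}_2$ and the Iwasawa decomposition. Both are recalled in Section \ref{s22}.
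\end{remark}

\subsection{Sketch of the Proof}

As in \cite{CI,ALW,ALW2}, we rescale by a small factor $\ve$. The vortex points move to $\ve p_j,\ve q_j$, and the quadratic terms acquire a coefficient $\ve^2$. In \cite{ALW2} one then expands around a radial solution of the Toda system with one source. This requires correction terms of orders $\ve$ and $\ve^2$, explicit formulas for fourteen kernel functions, and the invertibility of a $12\times12$ matrix of integrals in three separate cases. Conditions (a) and (b) serve to remove certain terms from the expansion.

We change this scheme in two ways. First, we start from {\it exact} solutions of the Toda system with sources at $\ve p_j,\ve q_j$, so no correction terms are needed. The solutions we use have a common behavior at infinity and depend on a parameter $\ba\in\R^{12}$.

Second, we let $\ba$ range over all of $\R^{12}$ and use the variational structure. Write $\rho=(\rho_1,\rho_2)$ for the densities of the Toda solution at $\ve=0$. The leading non-constant term of the reduced energy is $\ve^2\Gamma(\ba)$, where
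\[
\Gamma(\ba)=\int_{\R^2}(3\rho_1^2-3\rho_1\rho_2+\rho_2^2).
\]
We never compute $\Gamma$. The Toda energy is constant along the family, and this implies that
\[
\int_{\R^2}(3\rho_1\ln\rho_1+\rho_2\ln\rho_2)-2\int_{\R^2}(3N_1\rho_1+N_2\rho_2)\ln|z|
\]
does not depend on $\ba$. Thus the mass can escape to infinity only if it also concentrates. It follows that $\Gamma(\ba)\to\infty$ as $|\ba|\to\infty$, and the reduced energy has an interior minimum.

The other ingredients are adapted from earlier work. The formula for the Toda solutions is that of Leznov and Saveliev \cite{LS}; for a singular source see \cite{LWY,ALW1,KLNW}. Non-degeneracy is due to Lin, Wei and Ye \cite{LWY} for ${\bf A}_n$ and to Ao, Lin and Wei \cite{ALW1} for ${\bf G}_2$. We prove it by a short induction, which is a linearized form of the Drinfeld-Sokolov construction of $W$-invariants \cite{DS,N}. As in \cite{LWY}, the invariants are then determined by Liouville's theorem. The reduction along a manifold of critical points is the method of Ambrosetti and Badiale \cite{AB}.

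Section \ref{s2} contains the functional setting, the Toda solutions and the linear theory. The finite-dimensional reduction is made in Section \ref{s3}. Sections \ref{s4} and \ref{s5} prove Theorem \ref{main} under {\bf Assumption (i)} and {\bf Assumption (ii)} respectively.

\section{Preliminaries}\label{s2}

We identify the plane with $\C$ and set $\mu_i=N_i+1$. Integrals are over the plane unless a domain is indicated. Products and exponentials of two-component vectors are taken componentwise. For example, $(aKb)_i=a_i(Kb)_i$, and \eqref{CS} reads
\begin{equation}\label{CSv}
\Delta u+K(e^u-e^uKe^u)=4\pi\Big(\sum_j\delta_{p_j},\sum_j\delta_{q_j}\Big).
\end{equation}
With $d=(3,1)$, the form
\[
\langle a,b\rangle=d\cdot(aKb)=6a_1b_1-3a_1b_2-3a_2b_1+2a_2b_2
\]
is symmetric and positive definite.

\subsection{Functional Formulation of the Problem}\label{s21}

For $\ve\in\R$ let
\[
P_1(z)=\prod_{j=1}^{N_1}(z-\ve p_j),\quad P_2(z)=\prod_{j=1}^{N_2}(z-\ve q_j),\quad |P|^2=(|P_1|^2,|P_2|^2).
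\]
Consider the system
\begin{equation}\label{scaled}
-\Delta U=R-tRKR,\qquad R=|P|^2e^{KU}.
\end{equation}
If $U$ is a smooth solution with $\ve>0$ and $t=\ve^2$, then
\begin{equation}\label{back}
u_i(x)=\ln\big(\ve^2R_i(\ve x)\big)
\end{equation}
solves \eqref{CSv}. For the moment we treat $\ve$ and $t$ as independent parameters.

Our unknown will be $f=-\Delta U$. Let $\cX$ be the Banach space of continuous maps $f:\C\to\R^2$ with $\|f\|=\sup(1+|z|)^3|f(z)|<\infty$, and put
\[
\cG f(z)=-\frac1{2\pi}\int\ln|z-y|\,f(y)\,dy .
\]
Then $-\Delta\cG f=f$ and $|\nabla\cG f|\le C\|f\|$. Splitting the integral at $|y|=|z|/2$ gives the usual expansion
\begin{equation}\label{pot}
\cG f=-\frac{\ln(1+|z|)}{2\pi}\int f+\cG_0f,\qquad
|\cG_0f|\le C\|f\|,\quad \lim_{|z|\to\infty}\cG_0f=0.
\end{equation}

Fix $c\in\R^2$; its value will be chosen in Lemma \ref{toda}. On the open set
\[
\cO=\Big\{f\in\cX:\ \frac1{2\pi}\Big(K\int f\Big)_i>2N_i+3,\ i=1,2\Big\}
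\]
define
\[
R=R(f,\ve)=|P|^2e^{K(c+\cG f)},\qquad T(f,\ve,t)=f-R+tRKR .
\]
By \eqref{pot}, each point of $\cO$ has a neighborhood on which
\[
(1+|z|)^{2N_i}e^{(K\cG f)_i}\le C(1+|z|)^{-3-\kappa}
\]
for some $\kappa>0$. Each differentiation with respect to $f$ costs only a factor $\ln(2+|z|)$. Hence $R$ and $T$ are smooth maps into $\cX$. If $T(f,\ve,t)=0$, then $U=c+\cG f$ solves \eqref{scaled}, and $U$ is smooth by elliptic regularity.

The bilinear form $B(f,h)=\int\langle f,\cG h\rangle$ is bounded and symmetric on $\cX$. Set
\[
J(f,\ve,t)=\frac12B(f,f)-\int d\cdot R+\frac t2\int\langle R,R\rangle .
\]
Since $\partial_fR[h]=RK\cG h$, we have
\begin{equation}\label{grad}
\partial_fJ(f,\ve,t)[h]=B\big(T(f,\ve,t),h\big).
\end{equation}

\subsection{First Approximate Solution}\label{s22}

For $t=0$, \eqref{scaled} is the Toda system
\begin{equation}\label{Toda}
-\Delta U=|P|^2e^{KU}.
\end{equation}
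We solve it using the seven-dimensional representation of ${\bf G}_2$ (see \cite[Lecture 22]{FH}). With $E_{jk}$ the $7\times7$ matrix units, let
\begin{gather*}
X_1=E_{12}+\sqrt2E_{34}+\sqrt2E_{45}+E_{67},\qquad X_2=E_{23}+E_{56},\qquad Y_i=X_i^T,\\
H_1={\rm diag}(1,-1,2,0,-2,1,-1),\qquad H_2={\rm diag}(0,1,-1,0,1,-1,0).
\end{gather*}
These matrices satisfy
\[
[X_i,Y_j]=\delta_{ij}H_i,\qquad [H_j,X_i]=K_{ij}X_i,
\]
and they generate the complex simple Lie algebra $\fg$ of type ${\bf G}_2$. We have $\fg=\bigoplus_{|k|\le5}\fg_k$, where $\fg_k$ consists of the matrices in $\fg$ supported on the $k$-th superdiagonal. The subalgebras $\fn_\pm=\bigoplus_{k\ge1}\fg_{\pm k}$ have complex dimension $6$. Let $\fa=\R H_1+\R H_2$, and let $G$ be the connected matrix group with Lie algebra $\fg$. By the Iwasawa decomposition \cite[Theorem 6.46]{K}, every element of $G$ is a product $ke^H\nu$, with $k$ unitary, $H\in\fa$, and $\nu$ upper triangular with unit diagonal.

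Define $\Phi:\C\to\exp\fn_-$ by
\[
\Phi'=\tfrac12\Phi\,(P_1Y_1+P_2Y_2),\qquad\Phi(0)=I.
\]
Its entries are polynomials in $z$ and $\ve$. For $b\in G$, the columns $g_1,\dots,g_7$ of $g=b\Phi$ satisfy
\begin{equation}\label{chain}
g_k'=\tfrac12\beta_kg_{k+1},\qquad(\beta_1,\dots,\beta_6)=(P_1,P_2,\sqrt2P_1,\sqrt2P_1,P_2,P_1).
\end{equation}
We put
\[
F_1=|g_1|^2,\qquad F_2=|g_1\wedge g_2|^2,\qquad U^b=(-\ln F_1,-\ln F_2).
\]

\begin{lemma}\label{toda}
{\rm(1)} For every $b\in G$, the function $U^b$ solves \eqref{Toda}.

{\rm(2)} Let $b\in\exp\fn_-$. Then the seven components of $g_1$ are linearly independent polynomials, and
\begin{equation}\label{asym}
U^b=c-2m\ln|z|+O(|z|^{-1}),\qquad m=(4\mu_1+2\mu_2,\ 6\mu_1+4\mu_2),
\end{equation}
as $|z|\to\infty$, where $c\in\R^2$ is independent of $b$ and $\ve$.
\end{lemma}

\begin{proof}
(1) At a given point write $g=ke^H\nu$ with $e^H={\rm diag}(r_1,\dots,r_7)$, and let $k_j$ be the columns of $k$. Then $F_1=r_1^2$ and $F_2=r_1^2r_2^2$. Hence $H=-\frac12(U_1H_1+U_2H_2)$, where $U=U^b$, and so
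\[
r_2^2/r_1^2=e^{2U_1-U_2},\qquad r_3^2/r_2^2=e^{2U_2-3U_1}.
\]
A nowhere vanishing holomorphic vector $v$ satisfies $\Delta\ln|v|^2=4|(v')^\perp|^2/|v|^2$, where $(v')^\perp$ is the part of $v'$ orthogonal to $v$. By \eqref{chain},
\begin{align*}
(v')^\perp&=\tfrac12P_1r_2k_2&&\mbox{for }v=g_1=r_1k_1,\\
(v')^\perp&=\tfrac12P_2r_1r_3\,k_1\wedge k_3&&\mbox{for }v=g_1\wedge g_2=r_1r_2\,k_1\wedge k_2 .
\end{align*}
This gives the two equations in \eqref{Toda}.

(2) Now $g_{jj}=1$ for every $j$. Integrating \eqref{chain} along the $j$-th row, we find that $g_{11},\dots,g_{71}$ have the distinct degrees
\[
0,\quad\mu_1,\quad\mu_1+\mu_2,\quad2\mu_1+\mu_2,\quad3\mu_1+\mu_2,\quad3\mu_1+2\mu_2,\quad4\mu_1+2\mu_2,
\]
and that their leading coefficients are independent of $b$ and $\ve$. Since $g_1\wedge g_2=2g_1\wedge g_1'/P_1$, the $(j,l)$ component of $g_1\wedge g_2$, for $j<l$, has degree $\deg g_{j1}+\deg g_{l1}-\mu_1$. Its leading coefficient is again independent of $b$ and $\ve$. The largest of these degrees is $m_2$, and it occurs only for $(j,l)=(6,7)$. This proves \eqref{asym}.
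\end{proof}

From now on $c$ is the constant in \eqref{asym}. We identify $\fn_-$ with $\R^{12}$. For $\ba\in\fn_-$ we take $b=e^\ba$ and define
\begin{equation}\label{rho}
\rho_{\ba,\ve}=|P|^2e^{KU^b}=\Big(\frac{|P_1|^2F_2}{F_1^2},\ \frac{|P_2|^2F_1^3}{F_2^2}\Big).
\end{equation}
Note that $Km=(2\mu_1,2\mu_2)$. Hence $\rho_{\ba,\ve}$ and all its derivatives in $(\ba,\ve)$ are $O(|z|^{-4})$, locally uniformly in $(\ba,\ve)$. So $(\ba,\ve)\mapsto\rho_{\ba,\ve}$ is a smooth map into $\cX$.

The function $U^b-\cG\rho_{\ba,\ve}$ is harmonic with at most logarithmic growth, so it is constant. Comparing \eqref{pot} with \eqref{asym}, we get
\begin{equation}\label{repr}
\int\rho_{\ba,\ve}=4\pi m,\qquad U^b=c+\cG\rho_{\ba,\ve}.
\end{equation}
Since $4\mu_i>2N_i+3$, it follows that $\rho_{\ba,\ve}\in\cO$ and $T(\rho_{\ba,\ve},\ve,0)=0$. By \eqref{grad},
\begin{equation}\label{const}
J(\rho_{\ba,\ve},\ve,0)\ \mbox{ is independent of }\ba .
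\end{equation}

\subsection{Invertibility of the Linearized Operator}\label{s23}

In this subsection $\ve=0$ and $\ba\in\fn_-$ is arbitrary. We write $b=e^\ba$, $U=U^b$ and $\rho=\rho_{\ba,0}$. For $\xi\in\fa\oplus\fn_-$ put
\[
Z^\xi=\frac{d}{ds}\Big|_{s=0}U^{e^{s\xi}b}.
\]
Explicitly, $Z^\xi_i=-((\xi+\xi^*)v,v)/|v|^2$. Here $v=g_1$ for $i=1$, and $v=g_1\wedge g_2$ for $i=2$, with matrices acting on $\Lambda^2\C^7$ as derivations. At infinity, $v$ is dominated by its component of index $7$, respectively $(6,7)$. Therefore
\begin{equation}\label{limit}
Z^\xi=2(s_1,s_2)+O(|z|^{-1})\qquad\mbox{for }\xi\in s_1H_1+s_2H_2+\fn_- .
\end{equation}

\begin{lemma}[Non-degeneracy]\label{nondeg}
The map $\xi\mapsto Z^\xi$ is a real-linear isomorphism from $\fa\oplus\fn_-$ onto the space of solutions $\phi:\C\to\R^2$ of
\begin{equation}\label{lin}
\Delta\phi+\rho K\phi=0,\qquad|\phi|\le C\ln(2+|z|).
\end{equation}
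\end{lemma}

\begin{proof}
Each $Z^\xi$ solves \eqref{lin}, by Lemma \ref{toda}(1) and \eqref{limit}. By Lemma \ref{toda}(2), the $49$ functions $g_{j1}\overline{g_{l1}}$ are linearly independent. So $Z_1^\xi=0$ forces $\xi+\xi^*=0$. This gives $\xi=0$, because $\xi$ is lower triangular with real diagonal. It remains to show that the solution space of \eqref{lin} has dimension at most $14$.

\medskip\noindent
{\bf Step 1: Commutation relations.} Let $\theta=z\partial_z$ and $\bar\theta=\bar z\partial_{\bar z}$, so that $\theta\bar\theta=\frac14|z|^2\Delta$. Put $\sigma_i=\frac14|z|^2\rho_i=\frac14|z|^{2\mu_i}e^{(KU)_i}$ and
\[
\Sigma=\sigma_1X_1+\sigma_2X_2,\qquad Y=Y_1+Y_2,\qquad A=\sum_{j=1}^2\Big(\theta U_j+\frac{m_j}2\Big)H_j .
\]
The definition of $\sigma_i$ gives $\theta\Sigma=[A,\Sigma]$, and \eqref{Toda} gives $\bar\theta A=-[\Sigma,Y]$. Hence the operator $D\eta=\theta\eta-[A,\eta]$ on $\fg$-valued functions satisfies
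\begin{equation}\label{comm}
D[\Sigma,\eta]=[\Sigma,D\eta],\qquad\bar\theta D\eta=D\bar\theta\eta+[[\Sigma,Y],\eta].
\end{equation}
All subdiagonal entries of $Y$ are nonzero. So every matrix commuting with $Y$ is a polynomial in $Y$, and thus lower triangular. Consequently
\begin{equation}\label{inj}
\eta\mapsto[\eta,Y]\ \mbox{ is injective on }\fn_+ .
\end{equation}

Call a smooth function on $\C$ {\it tame} if it and all its iterated derivatives by $\theta,\bar\theta$ are $O(\ln|z|)$ at infinity. The entries of $A$ and $\Sigma$ have the form $Q/(F_1^kF_2^l)$, where $Q$ is a polynomial in $z,\bar z$ of degree at most that of the denominator. Such quotients are bounded, and $\theta,\bar\theta$ preserve their form. So $D$ preserves tameness. A solution $\phi$ of \eqref{lin} satisfies $\theta\bar\theta\phi+\sigma K\phi=0$. Interior elliptic estimates in the coordinate $\ln z$ then show that $\phi$ is tame.

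\medskip\noindent
{\bf Step 2: Prolongation of $\phi$.} Let $\phi$ solve \eqref{lin}, and put $\eta_0=\phi_1H_1+\phi_2H_2$. We claim that for each $k\ge1$ there is a tame function $\eta_k:\C\to\fg_k$, depending linearly on $\phi$, such that $\eta_k(0)=0$ and
\begin{equation}\label{rec}
D\eta_{k-1}=[\eta_k,Y],\qquad\bar\theta\eta_k=[\Sigma,\eta_{k-1}].
\end{equation}
For $k=1$ take $\eta_1=(\theta\phi_1)X_1+(\theta\phi_2)X_2$. The first equation is immediate, and the second is the equation in \eqref{lin}.

Suppose the claim holds for $k$. By \eqref{comm}, \eqref{rec} and the Jacobi identity,
\begin{equation}\label{key}
\bar\theta D\eta_k=[\Sigma,[\eta_k,Y]]+[[\Sigma,Y],\eta_k]=[[\Sigma,\eta_k],Y]\in[\fg_{k+1},Y].
\end{equation}
Let $\ell$ be a complex linear form on $\fg_k$ that vanishes on $[\fg_{k+1},Y]$. By \eqref{key}, $\ell(D\eta_k)$ is an entire function. It is tame and vanishes at the origin, so it is zero by Liouville's theorem. Hence $D\eta_k=[\eta_{k+1},Y]$ for some $\eta_{k+1}$ with values in $\fg_{k+1}$. By \eqref{inj}, $\eta_{k+1}$ is the image of $D\eta_k$ under a constant linear map. So it is tame and vanishes at the origin. Now \eqref{key} reads
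\[
\big[\bar\theta\eta_{k+1}-[\Sigma,\eta_k],Y\big]=0,
\]
and \eqref{inj} gives the second equation of \eqref{rec} for $k+1$. The claim follows.

\medskip\noindent
{\bf Step 3: Counting dimensions.} Let $\eta=\eta_0+\dots+\eta_5$, and note that $\eta_6=0$. Since $\phi$ is real, $\bar\theta\eta_0=\overline{\theta\eta_0}$. Together with \eqref{rec}, this expresses $\theta\eta$ and $\bar\theta\eta$ as real-linear functions of $\eta$. So $\eta$ satisfies a homogeneous linear ODE along every path in $\C\setminus\{0\}$. Hence $\phi$ is determined by $\eta(1)\in\fa\oplus\fn_+$, and this space has real dimension $14$.
\end{proof}

Write $\partial_j=\partial/\partial\ba_j$ and $h_j=\partial_j\rho_{\ba,\ve}$ for $j=1,\dots,12$. The derivative of $T$ in $f$ at $(\rho,0,0)$ is
\[
Lh=h-\rho K\cG h .
\]

\begin{lemma}\label{invert}
Let $\ve=0$. For every $\ba$, the matrix $(B(h_j,h_k))$ is positive definite, and
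\[
(w,\lambda)\longmapsto\Big(Lw-\sum_j\lambda_jh_j,\ \big(B(w,h_k)\big)_k\Big)
\]
is an isomorphism of $\cX\times\R^{12}$.
\end{lemma}

\begin{proof}
Differentiating \eqref{repr} gives $\cG h_j=Z^{\xi_j}$, where $\xi_j=(\partial_je^\ba)e^{-\ba}$. The $\xi_j$ form a real basis of $\fn_-$, since the exponential is a diffeomorphism of $\fn_-$ onto its group. By Lemma \ref{nondeg}, the $h_j$ are linearly independent elements of $\ker L$.

Conversely, let $Lh=0$. Then $\cG h$ solves \eqref{lin}, so $\cG h=Z^\xi$ for some $\xi$. In particular $\cG h$ is bounded. By \eqref{pot}, $\int h=0$ and $\cG h\to0$ at infinity. Then \eqref{limit} gives $\xi\in\fn_-$. Thus $h_1,\dots,h_{12}$ is a basis of $\ker L$.

If $0\ne h\in\ker L$, the function $Z^\xi=\cG h$ is $O(|z|^{-1})$ and its gradient is $O(|z|^{-2})$. So $B(h,h)=\int\langle\nabla Z^\xi,\nabla Z^\xi\rangle>0$, which is the first assertion.

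Since $\rho=O(|z|^{-4})$, the operator $h\mapsto\rho K\cG h$ is compact on $\cX$, by \eqref{pot} and the Arzel\`a-Ascoli theorem. So the map in the lemma is the identity plus a compact operator, and it suffices to prove that it is injective. Observe that
\[
B(Lw,h)=B(w,h)-\int d\cdot\big(\rho\,(K\cG w)(K\cG h)\big)
\]
is symmetric in $w$ and $h$. Suppose $(w,\lambda)$ is mapped to zero. Then
\[
\sum_j\lambda_jB(h_j,h_k)=B(Lw,h_k)=B(Lh_k,w)=0\quad\mbox{for all }k,
\]
so $\lambda=0$. Now $w$ lies in $\ker L$ and is $B$-orthogonal to $\ker L$. Hence $w=0$.
\end{proof}

\section{A Nonlinear Projected Problem}\label{s3}

Let $\Omega\subset\R^{12}$ be any open ball centered at the origin.

\begin{proposition}\label{proj}
There are $\ve_0>0$ and a smooth map $(\ba,\ve,t)\mapsto(w,\lambda)\in\cX\times\R^{12}$, defined for $\ba\in\overline\Omega$ and $|\ve|,|t|<\ve_0$, such that $\rho_{\ba,\ve}+w\in\cO$ and
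\begin{equation}\label{projeq}
T(\rho_{\ba,\ve}+w,\ve,t)=\sum_j\lambda_jh_j,\qquad B(w,h_k)=0\quad(k=1,\dots,12).
\end{equation}
Moreover, $(w,\lambda)=(0,0)$ when $t=0$.
\end{proposition}

\begin{proof}
For $t=0$ and all $\ba,\ve$, the pair $(0,0)$ solves \eqref{projeq}. At $\ve=t=0$, the linearization in $(w,\lambda)$ is the isomorphism of Lemma \ref{invert}. Apply the implicit function theorem at each $\ba\in\overline\Omega$. The local solutions fit together by uniqueness, and $\overline\Omega$ is compact.
\end{proof}

Define
\[
I(\ba,\ve,t)=J(\rho_{\ba,\ve}+w,\ve,t),\qquad
\Gamma(\ba)=\frac12\int\langle\rho_{\ba,0},\rho_{\ba,0}\rangle .
\]

\begin{lemma}\label{reduce}
As $\ve\to0$, uniformly for $\ba\in\overline\Omega$,
\begin{equation}\label{expand}
I(\ba,\ve,\ve^2)=I(0,\ve,0)+\ve^2\Gamma(\ba)+O(|\ve|^3).
\end{equation}
If $\ve$ is small and $\ba\in\Omega$ is a critical point of $I(\cdot,\ve,\ve^2)$, then $T(\rho_{\ba,\ve}+w,\ve,\ve^2)=0$.
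\end{lemma}

\begin{proof}
By \eqref{const}, $I(\ba,\ve,0)=I(0,\ve,0)$. At $t=0$ we have $w=0$ and $T=0$, so \eqref{grad} gives
\[
\partial_tI(\ba,\ve,0)=\frac12\int\langle\rho_{\ba,\ve},\rho_{\ba,\ve}\rangle=\Gamma(\ba)+O(\ve).
\]
Taylor's formula in $t$ yields \eqref{expand}.

At a critical point, \eqref{grad} and \eqref{projeq} give
\[
0=\partial_kI=\sum_j\lambda_jB(h_j,h_k+\partial_kw),\qquad k=1,\dots,12.
\]
Since $w$ vanishes identically for $t=0$, we have $\partial_kw=O(\ve^2)$. So the coefficient matrix converges, uniformly on $\overline\Omega$, to the positive definite matrix of Lemma \ref{invert}. Hence $\lambda=0$ for small $\ve$.
\end{proof}

\section{Proof of Theorem \ref{main} under Assumption (i)}\label{s4}

The following lemma takes the place of the computation of the reduced equations.

\begin{lemma}\label{coercive}
If $N_1+N_2\ge1$, then $\Gamma(\ba)\to\infty$ as $|\ba|\to\infty$.
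\end{lemma}

\begin{proof}
Suppose $\Gamma(\ba)\le M$, and write $\rho=\rho_{\ba,0}$. We must bound $\ba$. Below, $C$ depends only on $M,N_1,N_2$. Since $\langle\cdot,\cdot\rangle$ is positive definite, $\|\rho\|_{L^2}\le C$.

By \eqref{repr}, $J(\rho,0,0)=\frac12B(\rho,\rho)-4\pi\,d\cdot m$. So \eqref{const} shows that $B(\rho,\rho)$ is independent of $\ba$. Also by \eqref{repr},
\[
\ln\rho_i=2N_i\ln|z|+(Kc)_i+(K\cG\rho)_i .
\]
Multiply by $d_i\rho_i$, sum over $i$ and integrate. Using $\ln\rho_i\le\rho_i$, we obtain
\[
2\sum_id_iN_i\int\rho_i\ln|z|=\sum_id_i\int\rho_i\ln\rho_i-4\pi\langle m,c\rangle-B(\rho,\rho)\le C.
\]
By the Cauchy-Schwarz inequality, $\int_{|z|<1}\rho_i\,|\ln|z||\le C$. The masses $\int\rho_i$ are fixed, so
\[
\sum_iN_i\int\rho_i\ln(1+|z|)\le C .
\]
Choose $i$ with $N_i\ge1$. For $|z|\le1$, \eqref{repr} gives
\[
\ln F_i(z)=-c_i+\frac1{2\pi}\int\ln|z-y|\,\rho_i(y)\,dy
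\le-c_i+\frac1{2\pi}\int\ln(1+|y|)\,\rho_i(y)\,dy\le C.
\]
Thus $F_1$ or $F_2$ is bounded by $C$ on the unit disc. By \eqref{rho}, $|z|^{2N_2}F_1^3=\rho_2F_2^2$. So in either case
\[
\int_{|z|<1}|z|^{2N_2}\,|e^\ba\gamma(z)|^6=\int_{|z|<1}|z|^{2N_2}F_1^3\le C,
\]
where $\gamma$ is the first column of $\Phi$. The components of $\gamma$ are linearly independent polynomials. Hence the sixth root of the left side, viewed as a function of the matrix $e^\ba$, is a norm on the space of $7\times7$ matrices. So $|e^\ba|\le C$. Finally, $\ba$ is a fixed polynomial in the unipotent matrix $e^\ba$, and therefore $|\ba|\le C$.
\end{proof}

\medskip\noindent
{\bf Proof of Theorem \ref{main} under Assumption (i):}
By Lemma \ref{coercive}, we can choose the ball $\Omega$ so that $\Gamma\ge\Gamma(0)+1$ on $\partial\Omega$. Let $\ve>0$ be small. By \eqref{expand}, the minimum of $I(\cdot,\ve,\ve^2)$ over $\overline\Omega$ is attained at an interior point $\ba$. By Lemma \ref{reduce}, $f=\rho_{\ba,\ve}+w\in\cO$ satisfies $T(f,\ve,\ve^2)=0$. Hence \eqref{back} defines a solution of \eqref{CS}. By \eqref{pot} and the definition of $\cO$,
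\[
u_i(x)=-2\alpha_i\ln|x|+O(1),\qquad 2\alpha_i=\frac1{2\pi}\Big(K\int f\Big)_i-2N_i>3 .
\]
In particular, the solution is non-topological. \qed

\begin{remark}
We obtain a solution for every small $\ve>0$. Since $\|w\|=O(\ve^2)$, its exponents satisfy $\alpha_i=N_i+2+O(\ve^2)$.
\end{remark}

\section{Proof of Theorem \ref{main} under Assumption (ii)}\label{s5}

Let $N_1=N_2=0$. Since $K(3,5)^T=(1,1)^T$, the pair $u=(v+\ln3,\,v+\ln5)$ solves \eqref{CSv} whenever $\Delta v+e^v(1-e^v)=0$. Radial solutions of this equation are classical \cite{SY}, and we include the argument for completeness.

Let $v(r)$ be the regular radial solution with $v(0)=-1$, and put
\[
M(r)=-rv'(r)=\int_0^rse^{v(s)}(1-e^{v(s)})\,ds .
\]
As long as $v<0$, the function $M$ increases and $v$ decreases. Hence $v\le-1$, and $v$ exists for all $r$.

If $M\le2$ everywhere, then $e^{v(r)}\ge e^{v(1)}r^{-2}$ for $r\ge1$. The integral defining $M$ would then diverge, which is a contradiction. So $M(r_0)=2+\kappa$ for some $r_0$ and some $\kappa>0$, and $e^v=O(r^{-2-\kappa})$. It follows that $M=2\alpha+O(r^{-\kappa})$ for some $\alpha>1$. Therefore $v=-2\alpha\ln r+O(1)$, and the proof of Theorem \ref{main} is complete. \qed

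\end{document}
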